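\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ep}{\epsilon}
\newcommand{\dt}{{\Delta t}}
\newcommand{\dd}{\mathfrak{d}}

\begin{document}

\begin{center}
\Large\textbf{GLOBAL WEAK SOLUTIONS FOR THE INTERACTION OF AN ELECTRICALLY CONDUCTING FLUID WITH AN INSULATING FLUID}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
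\end{center}

\bigskip

\begin{center}
\Large\textbf{Abstract}
\end{center}

We consider the three-dimensional flow of two immiscible, incompressible Newtonian fluids, one of which is an electrical conductor and the other a perfect insulator. We construct weak solutions for large data on arbitrarily long time intervals. The ratio of the densities is arbitrary, while the ratio of the viscosities has to be close to one. At all times the two phases are open sets, separated by a closed set of measure zero. The test functions in the induction equation depend on the unknown conducting region, and we handle them by a time discretization in which this region is determined first. To keep them admissible in the limit, we show that the energy controls the velocity gradient in $L^1(0,T;L^{3,1})$, without any regularity of the density or the viscosity.

\section{Introduction}

This article is concerned with a container filled with two viscous incompressible fluids, only one of which conducts electric current. Examples are a liquid metal covered by a nonconducting liquid and a liquid metal carrying nonconducting drops. We prove that the corresponding system has global weak solutions. The problem belongs both to the theory of \emph{multi-fluid flows} and to \emph{magnetohydrodynamics}. Its particular feature is that the magnetic field solves a parabolic equation on one side of the free interface and an elliptic equation on the other.

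For \emph{multi-fluid flows} without surface tension, global weak solutions were constructed by Nouri and Poupaud \cite{NP} and by Lions \cite{Lions}. The material parameters are transported in the sense of DiPerna and Lions \cite{DL}, and so the phases are obtained as measurable sets. This theory does not say whether a phase keeps any interior points.

In \emph{magnetohydrodynamics}, the same approach gave global weak solutions for several fluids whose conductivity is bounded away from zero; see Gerbeau and Le Bris \cite{GL}, Desjardins and Le Bris \cite{DLB} and the monograph \cite{GLL}. If one region is insulating, the global results for large data that we know of require its shape to be fixed. An insulator at rest appears in \cite{GM}, and an insulating exterior in the model of the Earth's core in \cite{BSW}. Bene\v{s}ov\'a, Ne\v{c}asov\'a, Scherz and Schl\"omerkemper \cite{BNSS} treated a freely moving insulating rigid body, and Scherz \cite{Scherz} extended their result to compressible fluids. For the related problem of a viscous conducting drop in vacuum, strong solutions exist for short times \cite{PS} and for small data \cite{SF}. To our knowledge, global existence for large data in three dimensions has remained open when the insulator is a fluid, even if the densities and the viscosities coincide.

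We start from the main idea of \cite{BNSS}. There the induction equation is tested with fields that are curl-free near the insulator, so that the test space depends on the solution. Time is discretized, and in each step the insulator is moved first and the test space is chosen afterwards. The limit can be taken because rigid motions converge uniformly. If the insulator is a fluid, the energy estimate only gives convergence of its characteristic function in $L^p$. This does not exclude that the approximate insulators develop sheets of vanishing volume which become dense in the conductor. Such sheets block the current, and no test function with nonzero curl would remain admissible.

We exclude this by an estimate of $\nabla u$ in $L^1(0,T;L^{3,1}(\Omega))$, where $L^{3,1}$ is a Lorentz space. Vector fields in this class satisfy a one-sided Lipschitz inequality. Bru\'e, Colombo and De Lellis \cite{BCD}, extending work of Caravenna and Crippa \cite{CC}, used it to prove uniqueness of almost every trajectory. Galeati \cite{Gal} applied this to Leray solutions of the homogeneous Navier--Stokes equations; see also \cite{FGT,RS}. In our problem the density and the viscosity jump across an interface of unknown regularity, and the Lorentz force has no more regularity than the energy provides. The estimate under these conditions, Proposition \ref{key}, is the main new ingredient. We prove it by a frequency decomposition adapted to the Stokes operator with the actual, time-dependent coefficients. The argument combines the principle of maximal $L^1$-regularity in real interpolation spaces \cite{DPG} with the use of material derivatives as in \cite{Hoff}. Decompositions have also been used to obtain Lipschitz bounds for flows with rough density, for small data \cite{Zhang} and in two dimensions \cite{Danchin}.

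\bigskip

The model and the main result are presented in Sections \ref{model} and \ref{weak}. Section \ref{approx} introduces an approximate system, which is solved in Section \ref{exist}. The time step is sent to zero in Section \ref{limdt}. In Section \ref{estimate} we estimate the velocity gradient, and in Section \ref{limeps} we remove the remaining regularization. Auxiliary results are collected in Section \ref{appendix}.

\subsection{Model description}\label{model}

Let $\Omega\subset\R^3$ be a smooth bounded domain, $T>0$ and $Q:=(0,T)\times\Omega$. The conducting fluid is described by its characteristic function $\chi$. The rest of $\Omega$ is occupied by the insulating fluid, and the exterior of $\Omega$ is insulating as well. We write $u$ for the velocity, $p$ for the pressure, $\rho$ for the density, $\nu$ for the viscosity and $\chi\sigma$ for the conductivity. The magnetic field is the sum of a given constant field $B^e\in\R^3$, which may be zero, and the induced field $B$. The electric field is $E$, and the magnetic permeability is normalized to one. The equations are
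\begin{align}
\dv u=0,\qquad \partial_tq+u\cdot\nabla q=0\quad\text{for }q\in\{\chi,\rho,\nu,\sigma\}\qquad&\text{in }Q,\label{m1}\\
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p=\dv(2\nu\DD u)+\curl B\times(B+B^e)+\rho g\qquad&\text{in }Q,\label{m2}\\
\partial_tB+\curl E=0,\qquad\dv B=0\qquad&\text{in }(0,T)\times\R^3,\label{m3}\\
\curl B=\chi\sigma\big(E+u\times(B+B^e)\big)\qquad&\text{in }(0,T)\times\R^3,\label{m4}
\end{align}
with $u=0$ on $\partial\Omega$ and $B\to0$ at infinity. Here $\DD u$ is the symmetric gradient and $g$ is a given force. The equations hold across the interface in the sense of distributions, so they contain the transmission conditions. In the insulator, Ohm's law \eqref{m4} reduces to the constraint $\curl B=0$. The field $E$ is the multiplier of this constraint, and the values of $\sigma$ there play no role.

\subsection{Weak formulation and main result}\label{weak}

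Let $\mathcal V:=\{\phi\in C_c^\infty(\Omega;\R^3):\dv\phi=0\}$, and let $H$ and $V$ be its closures in $L^2$ and $H^1$. Their elements are extended by zero to $\R^3$. The orthogonal projection onto $H$ is $\PP$. The norms of $L^q$ and of the Lorentz space $L^{q,r}$ in the space variable are $\|\cdot\|_q$ and $\|\cdot\|_{q,r}$. For a set $A$ in space-time, $A(t)$ is its section at time $t$.

We assume that the initial conductor $C_0\subset\Omega$ is an open set with Lipschitz boundary. It may touch $\partial\Omega$ and may have any topology. We put $\chi_0:=1_{C_0}$ and $\Gamma_0:=\partial C_0\cup\partial\Omega$. The other data satisfy
\begin{gather}
0<\underline\rho\le\rho_0\le\overline\rho,\qquad0<\underline\nu\le\nu_0\le\overline\nu,\qquad0<\underline\sigma\le\sigma_0\le\overline\sigma\qquad\text{a.e. in }\Omega,\label{bounds}\\
g\in L^\infty(\Omega),\qquad u_0\in H,\qquad B_0\in H^1(\R^3),\quad\dv B_0=0,\quad\curl B_0=0\ \text{ a.e. outside }C_0,\label{data}
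\end{gather}
where $\rho_0,\nu_0,\sigma_0$ are measurable and the bounds are constants.

A \emph{phase decomposition} is a partition of $[0,T]\times\overline\Omega$ into two relatively open sets $Q^C$, $Q^I$ and a compact set $\Sigma\supset[0,T]\times\partial\Omega$ such that
\begin{equation}
Q^C(0)=C_0,\qquad\Sigma(0)=\Gamma_0,\qquad|\Sigma(t)|=0\quad\text{for every }t\in[0,T].\label{phase}
\end{equation}
Following \cite{BNSS}, we eliminate $E$ by means of the test space
\[
Y(Q^C):=\big\{b\in C^1([0,T];H^1(\R^3)):\ b(T)=0,\ \curl b=0\text{ outside a compact subset of }Q^C\big\}.
\]

\begin{definition}\label{def}
A weak solution of \eqref{m1}--\eqref{m4} consists of a phase decomposition, with $\chi:=1_{Q^C}$, and of functions $\rho,\nu,\sigma,u,B$ with the following properties. The functions $\chi,\rho,\nu,\sigma$ belong to $C([0,T];L^1(\Omega))$, and the last three obey the bounds \eqref{bounds}. Moreover,
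\begin{gather*}
u\in L^\infty(0,T;H)\cap L^2(0,T;V),\qquad B\in L^\infty(0,T;L^2(\R^3))\cap L^2(0,T;H^1(\R^3)),\\
\dv B=0,\qquad\curl B=0\quad\text{a.e. outside }Q^C,
\end{gather*}
and the identities
\begin{align}
-\int_Qq\,\partial_t\psi-\int_\Omega q_0\psi(0)&=\int_Qq\,u\cdot\nabla\psi,\qquad q\in\{\chi,\rho,\nu,\sigma\},\label{w1}\\
-\int_Q\rho u\cdot\partial_t\phi-\int_\Omega\rho_0u_0\cdot\phi(0)&=\int_Q(\rho u\otimes u-2\nu\DD u):\nabla\phi+\big(\curl B\times(B+B^e)+\rho g\big)\cdot\phi,\label{w2}\\
-\int_0^T\!\!\int_{\R^3}B\cdot\partial_tb-\int_{\R^3}B_0\cdot b(0)&=\int_Q\Big(u\times(B+B^e)-\frac1\sigma\curl B\Big)\cdot\curl b\label{w3}
\end{align}
hold for all $\psi,\phi\in C_c^\infty([0,T)\times\Omega)$ with $\dv\phi=0$ and all $b\in Y(Q^C)$.
\end{definition}

The energy and the energy defect of a weak solution are
\[
\mathcal E:=\frac12\int_\Omega\rho|u|^2+\frac12\int_{\R^3}|B|^2,\qquad
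\dd(\tau):=\mathcal E_0-\mathcal E(\tau)+\int_0^\tau\!\!\int_\Omega\Big(\rho g\cdot u-2\nu|\DD u|^2-\frac1\sigma|\curl B|^2\Big),
\]
where $\mathcal E_0$ is the energy of the data. Our main result is the following.

\begin{theorem}\label{main}
For every smooth bounded domain $\Omega\subset\R^3$ there is $\delta_\Omega>0$ with the following property. Let $T>0$, let the data be as above, and assume that
\begin{equation}
\overline\nu\le(1+\delta_\Omega)\,\underline\nu.\label{visc}
\end{equation}
Then there exists a weak solution on $[0,T]$ in the sense of Definition \ref{def} such that:
\begin{itemize}
\item[(i)] The energy inequality $\dd(\tau)\ge0$ holds for almost all $\tau$, and $(u(\tau),B(\tau))\to(u_0,B_0)$ in $L^2$ as $\tau\to0$ outside a null set.
\item[(ii)] We have $\nabla u\in L^1(0,T;L^{3,1}(\Omega))$, and in particular $u\in L^1(0,T;C(\overline\Omega))$.
\item[(iii)] The interface moves with the fluid up to the energy defect. That is, for almost all $\tau$ and every $(t,x)\in\Sigma$ with $t<\tau$ there are $a\in\Gamma_0$ and a curve $\gamma:[0,t]\to\overline\Omega$ of bounded variation with $\gamma(t)=x$ and
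\begin{equation}
\sup_{0\le s\le t}\Big|\gamma(s)-a-\int_0^su(r,\gamma(r))\,dr\Big|\le c\,\dd(\tau)^{1/2},\label{kin}
\end{equation}
where $c$ depends only on $\Omega$, $T$ and the data.
\end{itemize}
\end{theorem}

\begin{remark}
Property (iii) restricts the set $\Sigma$, near which the test functions in \eqref{w3} have to be curl-free. As long as the energy equality holds, every point of $\Sigma$ lies on a trajectory of $u$ that starts on $\Gamma_0$. If in addition $\nabla u\in L^1(0,T;L^\infty)$, then $Q^C(t)$ is exactly the image of $C_0$ under the flow. In general we do not claim that $\Sigma(t)\cap\Omega$ equals the common boundary of the two phases. We also do not know whether \eqref{visc} can be removed. It is used only through Lemma \ref{stokes}.
\end{remark}

\begin{remark}
For $B_0=B^e=0$ the construction gives $B=0$. Hence the two-fluid Navier--Stokes system of \cite{Lions,NP} has, under \eqref{visc}, global weak solutions whose phases remain open and never form a mixing zone of positive volume.
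\end{remark}

\section{Approximate system}\label{approx}

The approximation has two levels.
\begin{itemize}
\item On the $\ep$-level, all quantities are transported by $J_\ep u$, where $J_\ep:H\to\mathcal V$ is the smoothing operator of Lemma \ref{smoothing}. The functions $\rho_0,\nu_0,\sigma_0$ are replaced by $\rho_{0,\ep},\nu_{0,\ep},\sigma_{0,\ep}\in C^\infty(\overline\Omega)$, which satisfy \eqref{bounds} and converge to them in $L^1(\Omega)$. We put $\chi_{0,\ep}:=\chi_0$.
\item On the $\dt$-level, where $T/\dt\in\mathbb N$, the momentum and induction equations are posed at the times $t_k:=k\dt$. The transport equations remain continuous in time.
\end{itemize}

We use the following notation on both levels. Let $w\in L^\infty(0,T;C^m(\overline\Omega))$ for all $m$ be divergence-free and vanish outside a compact subset of $\Omega$. Its flow $X(t,\cdot)$ is a volume preserving diffeomorphism of $\overline\Omega$. The functions and sets \emph{generated by $w$} are
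\begin{equation}
\begin{gathered}
q(t):=q_{0,\ep}\circ X(t)^{-1},\qquad q\in\{\chi,\rho,\nu,\sigma\},\\
Q^C(t):=X(t,C_0),\qquad Q^I(t):=X(t,\Omega\setminus\overline{C_0}),\qquad\Sigma(t):=X(t,\Gamma_0).
\end{gathered}\label{gen}
\end{equation}
These sets form a phase decomposition.

Put $u^0:=u_0$ and $B^0:=B_0$, and suppose that the solution is known up to the time $t_{k-1}$. We first set
\[
w_\dt(t):=J_\ep u^{k-1}\qquad\text{for }t_{k-1}<t\le t_k.
\]
This determines the quantities generated by $w_\dt$ up to the time $t_k$. We denote their values at $t_k$ by $\rho^k,\nu^k,\sigma^k$ and $C^k:=Q^C_\dt(t_k)$, and the flow from $t_{k-1}$ to $t_k$ by $\Phi^k$. We then define
\[
W^k:=\big\{b\in H^1(\R^3):\ \dv b=0,\ \curl b=0\text{ a.e. outside }C^k\big\}
\]
and look for $(u^k,B^k)\in V\times W^k$ such that, for all $(\phi,b)\in V\times W^k$,
\begin{align}
\int_\Omega\rho^k\,\frac{u^k-u^{k-1}\circ(\Phi^k)^{-1}}{\dt}\cdot\phi+2\nu^k\DD u^k:\DD\phi&=\int_\Omega\big(\curl B^k\times(B^{k-1}+B^e)\big)\cdot J_\ep\phi+\rho^kg\cdot\phi,\label{d1}\\
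\int_{\R^3}\frac{B^k-B^{k-1}}{\dt}\cdot b+\int_\Omega\frac1{\sigma^k}\curl B^k\cdot\curl b&=\int_\Omega\big(J_\ep u^k\times(B^{k-1}+B^e)\big)\cdot\curl b.\label{d2}
\end{align}

The order of these steps is taken from \cite{BNSS}. It ensures that $W^k$ is known before the induction equation is solved. We solve \eqref{d1} and \eqref{d2} simultaneously, and we apply $J_\ep$ to the test function in the Lorentz force. In this way the coupling terms cancel in the energy balance, and no further regularization is needed.

\section{Existence of the approximate solution}\label{exist}

\begin{proposition}\label{discrete}
For $k=1,\dots,T/\dt$, the system \eqref{d1}--\eqref{d2} has a unique solution. Equation \eqref{d2} remains valid if the condition $\dv b=0$ is dropped. The energies $\mathcal E^k:=\frac12\int_\Omega\rho^k|u^k|^2+\frac12\|B^k\|_2^2$ satisfy
\begin{equation}
\mathcal E^k+\dt\int_\Omega2\nu^k|\DD u^k|^2+\frac1{\sigma^k}|\curl B^k|^2\le\mathcal E^{k-1}+\dt\int_\Omega\rho^kg\cdot u^k.\label{den}
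\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1:} The system is linear in $(u^k,B^k)$, and its bilinear form is bounded on $V\times W^k$. The coupling terms cancel on the diagonal because $(j\times\beta)\cdot v=-(v\times\beta)\cdot j$. We also have $2\|\DD\phi\|_2^2=\|\nabla\phi\|_2^2$ on $V$ and $\|\curl b\|_2=\|\nabla b\|_2$ on $W^k$. So the form is coercive, and the Lax--Milgram lemma applies. Since $B^k$ and $B^{k-1}$ are divergence-free, no term in \eqref{d2} changes if $b$ is replaced by its divergence-free part on $\R^3$.

\textbf{Step 2:} The map $\Phi^k$ preserves volume and $\rho^k\circ\Phi^k=\rho^{k-1}$. Hence
\[
\int_\Omega\rho^k|u^{k-1}\circ(\Phi^k)^{-1}|^2=\int_\Omega\rho^{k-1}|u^{k-1}|^2 .
\]
Testing with $(u^k,B^k)$ and applying Young's inequality gives \eqref{den}.
\end{proof}

We sum \eqref{den} and absorb the force by the Poincar\'e inequality. This yields
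\begin{equation}
\max_k\big(\|u^k\|_2^2+\|B^k\|_2^2\big)+\dt\sum_{k\ge1}\big(\|\nabla u^k\|_2^2+\|\nabla B^k\|_2^2\big)\le c,\label{dbound}
\end{equation}
with $c$ independent of $\dt$ and $\ep$.

\section{Limit passage with respect to \texorpdfstring{$\dt\to0$}{the time step}}\label{limdt}

In this section $\ep$ is fixed. For $t_{k-1}<t\le t_k$ we set $\overline u_\dt(t):=u^k$ and $\overline u'_\dt(t):=u^{k-1}$, and similarly for the other quantities. By \eqref{dbound}, a subsequence satisfies
\[
\overline u_\dt\rightharpoonup u\quad\text{in }L^2(0,T;V),\qquad\overline B_\dt\rightharpoonup B\quad\text{in }L^2(0,T;H^1(\R^3)),
\]
and the convergence also holds weakly-$*$ in $L^\infty(0,T;L^2)$. The functions $\overline u'_\dt$ and $\overline B'_\dt$ are time translates of these interpolants and have the same weak limits.

\subsection{Characteristic function and material parameters}

The fields $w_\dt=J_\ep\overline u'_\dt$ are bounded in $L^\infty(0,T;C^m(\overline\Omega))$ for every $m$ and converge weakly to $w:=J_\ep u$. By the Arzel\`a--Ascoli theorem their flows, together with the inverses, converge uniformly to those of $w$. Let $\chi,\rho,\nu,\sigma,Q^C,Q^I,\Sigma$ be generated by $w$. Then $\overline\rho_\dt,\overline\rho'_\dt\to\rho$, $\overline\nu_\dt\to\nu$ and $\overline\sigma_\dt\to\sigma$ uniformly. Moreover, each compact subset of $Q^C$ lies in $Q^C_\dt$ for small $\dt$, and the same holds for $Q^I$.

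\subsection{Induction equation}\label{inddt}

It follows that $\curl\overline B_\dt$ vanishes on any compact subset of $Q^I$ for small $\dt$. As $|\Sigma|=0$, we obtain $\curl B=0$ a.e. outside $Q^C$.

Let $I$ be an interval and $U$ a ball with $\overline{I\times U}\subset Q^C$. For small $\dt$, every $b\in H^1_0(U)$ is admissible in \eqref{d2} for the time steps that meet $I$. Hence $(\overline B_\dt-\overline B'_\dt)/\dt$ is bounded in $L^2(I;H^{-1}(U))$. By the Aubin--Lions lemma the piecewise affine interpolants converge in $L^2(I\times U)$. Their difference from $\overline B'_\dt$ tends to zero in $L^2(I;H^{-1}(U))$ and is bounded in $L^2(I;H^1(U))$. Therefore $\overline B'_\dt\to B$ in $L^2(I\times U)$.

The products $\curl\overline B_\dt\times\overline B'_\dt$ are bounded in $L^{5/4}(Q)$. Every weak limit equals $\curl B\times B$ on $Q^C$ by the strong convergence, and on $Q^I$ because both vanish there. Since $|\Sigma|=0$,
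\begin{equation}
\curl\overline B_\dt\times\overline B'_\dt\rightharpoonup\curl B\times B\qquad\text{in }L^{5/4}(Q).\label{lor}
\end{equation}
Likewise $J_\ep\overline u_\dt\times\overline B'_\dt\rightharpoonup w\times B$ in $L^2(Q^C)$. If $b\in Y(Q^C)$, then $b(t_k)$ is admissible in \eqref{d2} for all $k$ once $\dt$ is small. We sum by parts, pass to the limit and obtain \eqref{e3} below.

\subsection{Momentum equation}\label{momdt}

After a change of variables, the first term of \eqref{d1} becomes
\[
\int_\Omega\frac{\rho^ku^k-\rho^{k-1}u^{k-1}}{\dt}\cdot\phi-\int_\Omega\rho^{k-1}u^{k-1}\cdot\frac{\phi\circ\Phi^k-\phi}{\dt}.
\]
The last quotient is bounded in $L^2$ by $\|J_\ep u^{k-1}\|_\infty\|\nabla\phi\|_2$. For $\phi\in\mathcal V$ it equals $(J_\ep u^{k-1}\cdot\nabla)\phi+O(\dt)$ uniformly. Thus the piecewise affine interpolant of $\PP(\rho^ku^k)$ is bounded in $L^\infty(0,T;H)\cap H^1(0,T;V^*)$, and so $\PP(\overline\rho_\dt\overline u_\dt)\to\PP(\rho u)$ in $L^2(0,T;V^*)$. As in \cite[Theorem 2.4]{Lions}, we pair this with the weak convergence in $L^2(0,T;V)$ and find
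\[
\int_Q\overline\rho_\dt|\overline u_\dt|^2\to\int_Q\rho|u|^2 .
\]
Hence $\overline u_\dt\to u$ in $L^2(Q)$, and the same is true of the translates $\overline u'_\dt$. Together with \eqref{lor}, this allows us to pass to the limit in \eqref{d1}.

\subsection{Energy inequality}

We sum \eqref{den} up to a time $\tau$, integrate against a nonnegative function of $\tau$ and use weak lower semicontinuity. This completes the proof of the following statement.

\begin{proposition}\label{epslevel}
For every small $\ep>0$ there are $u_\ep$ and $B_\ep$ with the following properties. Let $w_\ep:=J_\ep u_\ep$, and let $\chi_\ep,\rho_\ep,\nu_\ep,\sigma_\ep,Q^C_\ep,Q^I_\ep,\Sigma_\ep$ be generated by $w_\ep$. Then $u_\ep$ and $B_\ep$ belong to the spaces in Definition \ref{def}, $\dv B_\ep=0$, and $\curl B_\ep=0$ a.e. outside $Q^C_\ep$. The function $\PP(\rho_\ep u_\ep)$ lies in $H^1(0,T;V^*)$ and has the initial value $\PP(\rho_{0,\ep}u_0)$. For all $\phi\in V$ and $b\in Y(Q^C_\ep)$,
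\begin{gather}
\frac d{dt}\int_\Omega\rho_\ep u_\ep\cdot\phi=\int_\Omega\rho_\ep u_\ep\cdot(w_\ep\cdot\nabla)\phi-2\nu_\ep\DD u_\ep:\DD\phi+\big(\curl B_\ep\times(B_\ep+B^e)\big)\cdot J_\ep\phi+\rho_\ep g\cdot\phi,\label{e2}\\
-\int_0^T\!\!\int_{\R^3}B_\ep\cdot\partial_tb-\int_{\R^3}B_0\cdot b(0)=\int_Q\Big(w_\ep\times(B_\ep+B^e)-\frac1{\sigma_\ep}\curl B_\ep\Big)\cdot\curl b.\label{e3}
\end{gather}
For almost all $\tau$, the corresponding energy satisfies
\begin{equation}
\mathcal E_\ep(\tau)+\int_0^\tau\!\!\int_\Omega2\nu_\ep|\DD u_\ep|^2+\frac1{\sigma_\ep}|\curl B_\ep|^2\le\mathcal E_{0,\ep}+\int_0^\tau\!\!\int_\Omega\rho_\ep g\cdot u_\ep.\label{een}
\end{equation}
\end{proposition}

\section{Estimate of the velocity gradient}\label{estimate}

We now regard \eqref{e2} as a linear equation and estimate its solution independently of the smoothness of the coefficients. The letters $\lambda,\mu,\Lambda$ denote numbers in $\{1,2,4,\dots\}$. The case $\Lambda=1$, $G_0=0$ of the next proposition gives the bound in $L^1(0,T;L^{3,1})$. The general case is needed for the initial conditions and for \eqref{kin}.

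\begin{proposition}\label{key}
Assume \eqref{visc}, with $\delta_\Omega$ from Lemma \ref{stokes}. Let $w$ be as in \eqref{gen} and let $\rho,\nu$ be generated by $w$. Let $u\in L^\infty(0,T;H)\cap L^2(0,T;V)$ and $f\in L^2(0,T;V^*)$ satisfy
\begin{equation}
\frac d{dt}\int_\Omega\rho u\cdot\phi=\int_\Omega\big(\rho u\cdot(w\cdot\nabla)\phi-2\nu\DD u:\DD\phi\big)+\langle f,\phi\rangle\qquad\forall\phi\in V,\label{lin}
\end{equation}
with $\PP(\rho u)(0)=\PP(\rho(0)u_0)$. Suppose that
\[
\nabla w=G+G_0,\qquad\langle f,\phi\rangle=\int_\Omega F\cdot J_\ep\phi+f_0\cdot\phi .
\]
Then for every $\Lambda$ there is a decomposition $u=u^\flat+u^\sharp$ in $L^2(0,T;V)$, with $u^\flat=0$ if $\Lambda=1$, such that
\begin{equation}
\|\nabla u^\flat(t)\|_6\le c\Lambda\|\nabla u(t)\|_2\qquad\text{for a.a. }t\label{flat}
\end{equation}
and, for every $\tau\in(0,T]$,
\begin{align}
\int_0^\tau\|\nabla u^\sharp\|_{3,1}\,dt\le{}&c\big(\|\nabla u\|_{L^2L^2}\|G\|_{L^2L^2}+\|F\|_{L^1L^{3/2,1}}\big)\nonumber\\
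&+c\Lambda^{-1/8}\big(\|u_0\|_2+\|\nabla u\|_{L^2L^2}\|G_0\|_{L^2L^{12/5}}+\|f_0\|_{L^1L^2}\big).\label{sharp}
\end{align}
The norms are taken over $(0,\tau)\times\Omega$, and $c$ depends only on $\Omega,\underline\rho,\overline\rho,\underline\nu$.
\end{proposition}

\begin{proof}
\textbf{Step 1: The operator.} For fixed $t$ we equip $H$ with the scalar product $(\phi,\psi)_\rho:=\int_\Omega\rho\,\phi\cdot\psi$ and the norm $|\cdot|_\rho$, which is equivalent to $\|\cdot\|_2$. Let $L=L(t)$ be the self-adjoint operator on this space that belongs to the form
\[
a(\phi,\psi):=\int_\Omega2\nu\DD\phi:\DD\psi,\qquad\phi,\psi\in V.
\]
Its spectrum has a positive lower bound depending only on $\Omega,\overline\rho,\underline\nu$. For $\phi\in D(L)$ there is a pressure $\pi$ of mean zero such that $S[\phi]:=2\nu\DD\phi-\pi\operatorname{Id}$ satisfies $-\dv S[\phi]=\rho L\phi$. By Lemma \ref{stokes},
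\begin{equation}
\|\nabla\phi\|_6+\|S[\phi]\|_6\le c|L\phi|_\rho.\label{ell}
\end{equation}
Since $\nu$ is smooth in $x$, we also have $D(L)\subset H^2_{\rm loc}(\Omega)$. This fact is only used to justify the computation in Step 2. We set
\[
R_\lambda:=\lambda^2(\lambda^2+L)^{-1},\qquad Z_\lambda:=R_\lambda-R_\lambda^2,\qquad z_\lambda:=Z_\lambda u.
\]

\textbf{Step 2: A commutator identity.} Let $y\in L^\infty(0,T;H)$ with $\PP(\rho y)\in H^1(0,T;V^*)$. We define its material derivative $\mathcal My\in L^2(0,T;V^*)$ by
\[
\langle\mathcal My,\phi\rangle:=\frac d{dt}(y,\phi)_\rho-\int_\Omega\rho y\cdot(w\cdot\nabla)\phi .
\]
If $y\in H^1(0,T;V)$, this equals $\int_\Omega\rho\dot y\cdot\phi$, where $\dot y:=\partial_ty+(w\cdot\nabla)y$. We claim that $v:=R_\lambda y$ belongs to $H^1(0,T;V)$ and that, for almost all $t$ and all $\psi\in H$,
\begin{equation}
\int_\Omega\rho\dot v\cdot\psi=\langle\mathcal My,R_\lambda\psi\rangle+\lambda^{-2}K(v,R_\lambda\psi),\qquad
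K(v,\phi):=\int_\Omega S[v]:(\nabla\phi\nabla w)+S[\phi]:(\nabla v\nabla w).\label{comm}
\end{equation}
Here $(\nabla\phi)_{ij}=\partial_j\phi_i$.

The function $v$ solves $\lambda^2(v-y,\phi)_\rho+a(v,\phi)=0$ for all $\phi\in V$. The form $\lambda^2(\cdot,\cdot)_\rho+a$ is coercive on $V$ and Lipschitz continuous in $t$. Hence $v\in H^1(0,T;V)$, and differentiation gives
\begin{equation}
\lambda^2\int_\Omega\rho\dot v\cdot\phi-\lambda^2\langle\mathcal My,\phi\rangle+\lambda^2\int_\Omega\rho(v-y)\cdot(w\cdot\nabla)\phi+a(\partial_tv,\phi)+\int_\Omega2\partial_t\nu\,\DD v:\DD\phi=0\label{diff}
\end{equation}
for almost all $t$ and all $\phi\in V$. Fix such a time and let $\phi\in D(L)$. The fields $(w\cdot\nabla)\phi$ and $(w\cdot\nabla)v$ lie in $H^1_0(\Omega)$. Using $\lambda^2(v-y)=-Lv$ and $\partial_t\nu=-\dv(\nu w)$, we rewrite the last three terms of \eqref{diff} as
\[
-\int_\Omega S[v]:\nabla\big((w\cdot\nabla)\phi\big),\qquad
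\int_\Omega\rho\dot v\cdot L\phi-\int_\Omega S[\phi]:\nabla\big((w\cdot\nabla)v\big),\qquad
\int_\Omega2\nu\,w\cdot\nabla(\DD v:\DD\phi).
\]
We have $\nabla((w\cdot\nabla)\phi)=(w\cdot\nabla)\nabla\phi+\nabla\phi\nabla w$. Since $\dv\phi=0$, we also have $S[v]:(w\cdot\nabla)\nabla\phi=2\nu\DD v:(w\cdot\nabla)\DD\phi$. The same holds with $v$ and $\phi$ interchanged. Therefore all second derivatives cancel, and \eqref{diff} becomes
\[
\int_\Omega\rho\dot v\cdot(\lambda^2+L)\phi=\lambda^2\langle\mathcal My,\phi\rangle+K(v,\phi).
\]
The choice $\phi=R_\lambda\psi$ proves \eqref{comm}.

We apply \eqref{comm} to $y=u$ and to $y=R_\lambda u$, and subtract. For the term $\langle\mathcal M(R_\lambda u),R_\lambda\psi\rangle$ we use \eqref{comm} once more. The result is
\[
\int_\Omega\rho\dot z_\lambda\cdot\psi=\langle\mathcal Mu,Z_\lambda\psi\rangle+\lambda^{-2}\big(K(R_\lambda u,Z_\lambda\psi)-K(R_\lambda^2u,R_\lambda\psi)\big).
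\]
By \eqref{lin}, $\mathcal Mu=f-a(u,\cdot)$. Since $Z_\lambda$ is symmetric with respect to $a$, the choice $\psi=z_\lambda$ gives
\begin{equation}
\frac12\frac d{dt}|z_\lambda|_\rho^2+a(z_\lambda,z_\lambda)=\langle f,Z_\lambda z_\lambda\rangle+\lambda^{-2}\big(K(R_\lambda u,Z_\lambda z_\lambda)-K(R_\lambda^2u,R_\lambda z_\lambda)\big).\label{zid}
\end{equation}

\textbf{Step 3: The right-hand side.} Let $\phi\in\{R_\lambda z_\lambda,Z_\lambda z_\lambda\}$. Then $|\phi|_\rho\le|z_\lambda|_\rho$ and $|L\phi|_\rho\le\lambda^2|z_\lambda|_\rho$. By \eqref{ell} and interpolation,
\begin{equation}
\|S[\phi]\|_6\le c\lambda^2|z_\lambda|_\rho,\qquad\|\nabla\phi\|_q\le c\lambda^{\frac52-\frac3q}|z_\lambda|_\rho\qquad(2\le q\le6).\label{phib}
\end{equation}
Let $P_\mu$ be the spectral projection of $L$ for the interval $(\mu^2/4,\mu^2]$ if $\mu\ge2$, and for $[0,1]$ if $\mu=1$. These projections are strongly measurable in $t$, because the resolvent is continuous in $t$. Put
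\[
\alpha_\mu:=\mu|P_\mu u|_\rho,\qquad A_\lambda:=\sum_\mu\min\{\mu/\lambda,\lambda/\mu\}^{1/4}\alpha_\mu .
\]
Then $\sum_\lambda A_\lambda^2\le c\sum_\mu\alpha_\mu^2\le c\|\nabla u\|_2^2$. For $v\in\{R_\lambda u,R_\lambda^2u\}$, the argument for \eqref{phib} gives
\[
\|\nabla P_\mu v\|_q\le c\mu^{\frac32-\frac3q}\min\{1,\lambda^2/\mu^2\}\,\alpha_\mu\qquad(2\le q\le6),
\]
and $|LP_\mu v|_\rho$ obeys the bound for $q=6$. Summing over $\mu$, we get
\begin{equation}
\|S[v]\|_6\le c\lambda A_\lambda,\qquad\|\nabla v\|_q\le c\lambda^{\frac32-\frac3q}A_\lambda\qquad(\tfrac{12}5\le q\le6).\label{vb}
\end{equation}

Next we define
\begin{align*}
d_\lambda&:=\inf_{G=G_1+G_2}\big(\lambda^{1/2}\|G_1\|_{3/2}+\lambda^{-1/4}\|G_2\|_{12/5}\big),&
k_\lambda&:=\inf_{F=F_1+F_2}\big(\lambda^{1/2}\|F_1\|_{6/5}+\lambda^{-1/2}\|F_2\|_2\big).
\end{align*}
The first two identities in \eqref{interp} show that
\begin{equation}
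\sum_\lambda d_\lambda^2\le c\|G\|_2^2,\qquad\sum_\lambda k_\lambda\le c\|F\|_{3/2,1}.\label{dk}
\end{equation}
In $K(v,\phi)$ we write $\nabla w=G_1+(G_2+G_0)$. We apply H\"older's inequality with the exponents $(6,6,\frac32)$ to the first part and $(6,\frac{12}5,\frac{12}5)$ to the second, always placing $S$ in $L^6$. By \eqref{phib} and \eqref{vb},
\[
|K(v,\phi)|\le c\lambda^{5/2}A_\lambda\big(d_\lambda+\lambda^{-1/4}\|G_0\|_{12/5}\big)|z_\lambda|_\rho .
\]
Lemma \ref{smoothing} gives $\|J_\ep\phi\|_2\le c|z_\lambda|_\rho$ and $\|J_\ep\phi\|_6\le c\lambda|z_\lambda|_\rho$, so that
\[
|\langle f,\phi\rangle|\le c\big(\lambda^{1/2}k_\lambda+\|f_0\|_2\big)|z_\lambda|_\rho .
\]
Put $e_\lambda:=\lambda^{-1/2}a(z_\lambda,z_\lambda)/|z_\lambda|_\rho$, and $e_\lambda:=0$ if $z_\lambda=0$. We divide \eqref{zid} by $\lambda^{1/2}(|z_\lambda|_\rho^2+\eta)^{1/2}$, integrate in time and let $\eta\to0$. This yields
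\begin{equation}
\int_0^\tau e_\lambda\,dt\le c\lambda^{-1/2}\|u_0\|_2+c\int_0^\tau\Big(A_\lambda d_\lambda+k_\lambda+\lambda^{-1/4}A_\lambda\|G_0\|_{12/5}+\lambda^{-1/2}\|f_0\|_2\Big)dt.\label{el}
\end{equation}
Let $\omega_\lambda:=\min\{1,\lambda/\Lambda\}^{1/8}$. Then $\omega_\lambda\le1$ and $\sum_\lambda\omega_\lambda\lambda^{-1/4}\le c\Lambda^{-1/8}$. By \eqref{dk}, \eqref{el} and the Cauchy--Schwarz inequality, $\int_0^\tau\sum_\lambda\omega_\lambda e_\lambda\,dt$ is bounded by the right-hand side of \eqref{sharp}.

\textbf{Step 4: The left-hand side.} Fix a time with $u(t)\in V$ and put $\beta_\mu:=\mu^{3/2}|P_\mu u|_\rho$. The operator $Z_\lambda$ is the function $s/(1+s)^2$ of $s=\lambda^{-2}L$. Therefore
\[
a(z_\lambda,z_\lambda)\ge\frac{\beta_\lambda^2}{c\lambda},\qquad
\lambda^{3/2}|z_\lambda|_\rho\le c\tilde\beta_\lambda,\qquad\text{where }\ 
\tilde\beta_\lambda:=\sum_{\mu\le\lambda}\Big(\frac\mu\lambda\Big)^{1/2}\beta_\mu+\sum_{\mu>\lambda}\Big(\frac\lambda\mu\Big)^{7/2}\beta_\mu .
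\]
For $\lambda=1$ the first inequality uses the lower bound for the spectrum. It follows that $\beta_\lambda^2\le ce_\lambda\tilde\beta_\lambda$.

For $N\ge1$ let $\omega^N_\lambda:=\omega_\lambda\min\{1,N/\lambda\}$. The sum $\sum_\lambda\omega^N_\lambda\beta_\lambda$ is finite, because $\beta_\lambda\le c\lambda^{1/2}\|\nabla u\|_2$. The quotient $\omega^N_\lambda/\omega^N_\mu$ is at most $(\lambda/\mu)^{1/8}$ for $\mu\le\lambda$ and at most $\mu/\lambda$ for $\mu>\lambda$. Hence $\sum_\lambda\omega^N_\lambda\tilde\beta_\lambda\le c\sum_\lambda\omega^N_\lambda\beta_\lambda$, and so
\[
\sum_\lambda\omega^N_\lambda\beta_\lambda\le c\Big(\sum_\lambda\omega_\lambda e_\lambda\Big)^{1/2}\Big(\sum_\lambda\omega^N_\lambda\beta_\lambda\Big)^{1/2}.
\]
We absorb the last factor and let $N\to\infty$ to obtain $\sum_\lambda\omega_\lambda\beta_\lambda\le c\sum_\lambda\omega_\lambda e_\lambda$.

Finally, let $u^\flat:=\sum_{\mu<\Lambda}P_\mu u$ and $u^\sharp:=u-u^\flat$. Then \eqref{flat} follows from \eqref{ell}. The third identity in \eqref{interp} gives
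\[
\|\nabla P_\mu u\|_{3,1}\le c\|\nabla P_\mu u\|_2^{1/2}\|\nabla P_\mu u\|_6^{1/2}\le c\beta_\mu .
\]
Thus $\|\nabla u^\sharp\|_{3,1}\le c\sum_{\mu\ge\Lambda}\beta_\mu\le c\sum_\lambda\omega_\lambda e_\lambda$, and \eqref{sharp} follows from Step 3.
\end{proof}

\section{Limit passage with respect to \texorpdfstring{$\ep\to0$}{the regularization}}\label{limeps}

From now on the constants may depend on $\Omega$, $T$ and the data, but not on $\ep$. We pass to subsequences without changing the notation.

\subsection{Uniform bounds and convergent terms}

By \eqref{een}, the functions $u_\ep,w_\ep,B_\ep$ are bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. In particular,
\[
y_\ep:=\|\nabla u_\ep\|_2^2+\|\nabla B_\ep\|_2^2
\]
is bounded in $L^1(0,T)$. Let $u$ and $B$ be weak limits of $u_\ep$ and $B_\ep$. On $V$ the operators $J_\ep$ converge to the embedding into $H$ in the operator norm, because this embedding is compact. Hence $w_\ep-u_\ep\to0$ in $L^2(Q)$, and $w_\ep\rightharpoonup u$ in $L^2(0,T;V)$.

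We use the following compactness theorem \cite[Theorem 2.4]{Lions}: if the velocities converge weakly in $L^2(0,T;V)$ and the initial values are uniformly bounded and converge in $L^1(\Omega)$, then the bounded solutions of the transport equation converge in $C([0,T];L^1(\Omega))$ to the solution of the limit problem. Thus
\begin{equation}
q_\ep\to q\quad\text{in }C([0,T];L^1(\Omega)),\qquad q\in\{\chi,\rho,\nu,\sigma\},\label{qconv}
\end{equation}
and the limits satisfy \eqref{bounds} and \eqref{w1}.

By interpolation, $u_\ep$ and $B_\ep$ are bounded in $L^4(0,T;L^3)$. Together with \eqref{e2} and Lemma \ref{smoothing}, this gives
\begin{equation}
\|\partial_t\PP(\rho_\ep u_\ep)\|_{L^{4/3}(0,T;V^*)}+\Big\|w_\ep\times(B_\ep+B^e)-\frac1{\sigma_\ep}\curl B_\ep\Big\|_{L^{4/3}(0,T;L^2(\Omega))}\le c.\label{dual}
\end{equation}
The argument of Section \ref{momdt} now shows that
\begin{equation}
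u_\ep\to u,\qquad w_\ep\to u\qquad\text{in }L^2(Q).\label{ustrong}
\end{equation}

We apply Proposition \ref{key} to \eqref{e2} with $G=\nabla w_\ep$, $G_0=0$ and $F=\curl B_\ep\times B_\ep$. The terms containing $B^e$ and $g$ form $f_0$, which is bounded in $L^2(Q)$. By \eqref{prod}, $\|F\|_{3/2,1}\le cy_\ep$. The choice $\Lambda=1$ and Lemma \ref{smoothing} give
\begin{equation}
\int_0^T\big(\|\nabla u_\ep\|_{3,1}+\|\nabla w_\ep\|_{3,1}\big)\,dt\le c.\label{L31}
\end{equation}
By lower semicontinuity, $\nabla u\in L^1(0,T;L^{3,1})$. For general $\Lambda$, Lemma \ref{onesided} gives the bound
\begin{equation}
\int_0^\tau\|w_\ep\|_\infty\,dt\le c_1\Big(\Lambda\tau^{1/2}+\Lambda^{-1/8}+\int_0^\tau y_\ep\,dt\Big)\qquad\text{for all }\tau\in(0,T].\label{displ}
\end{equation}

\subsection{Characteristic function}

We may assume that the compact sets $\Sigma_\ep$ converge in the Hausdorff distance to a compact set $\Sigma\subset[0,T]\times\overline\Omega$. It contains $[0,T]\times\partial\Omega$.

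\begin{lemma}\label{null}
We have $|\Sigma(t)|=0$ for every $t\in[0,T]$.
\end{lemma}

\begin{proof}
Let $X_\ep$ be the flow of $w_\ep$, and let $h_\ep(s,\cdot)$ be the function that Lemma \ref{onesided} assigns to $w_\ep(s)$. Define
\[
m_\ep(a):=\int_0^T\big(h_\ep+|w_\ep|^2\big)(s,X_\ep(s,a))\,ds,\qquad
U_{\ep,M}:=\big\{a\in\Omega:\ m_\ep(a)\le M,\ \dist(a,\Gamma_0)\ge1/M\big\}.
\]
The flow preserves volume, so \eqref{L31} implies $\int_\Omega m_\ep\le c$. Since $\Gamma_0$ is a compact null set, $|\Omega\setminus U_{\ep,M}|\le\eta(M)$, where $\eta(M)$ does not depend on $\ep$ and tends to zero as $M\to\infty$.

Let $a\in U_{\ep,M}$. The inequality of Lemma \ref{onesided} involves $h_\ep$ at only one of its two points. Gronwall's lemma therefore gives, for \emph{every} $a'\in\Gamma_0$ and every $s\in[0,T]$,
\[
|X_\ep(s,a)-X_\ep(s,a')|\ge e^{-M}|a-a'|\ge e^{-M}/M .
\]
We also have $|X_\ep(s,a)-X_\ep(t,a)|\le(M|s-t|)^{1/2}$. Hence the distance in space-time from $(t,X_\ep(t,a))$ to $\Sigma_\ep$ is at least a number $\kappa(M)>0$ that does not depend on $\ep$. Choose $\ep$ so that the Hausdorff distance between $\Sigma_\ep$ and $\Sigma$ is less than $\kappa(M)$. Then $\Sigma(t)$ does not meet $X_\ep(t,U_{\ep,M})$, and so $|\Sigma(t)|\le\eta(M)$. We conclude by letting $M\to\infty$.
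\end{proof}

Every point of $([0,T]\times\overline\Omega)\setminus\Sigma$ has a connected relative neighbourhood that is disjoint from $\Sigma_\ep$ for all small $\ep$. This neighbourhood lies in $Q^C_\ep$ or in $Q^I_\ep$. By \eqref{qconv}, the same alternative occurs for all small $\ep$, and we assign the point to $Q^C$ or $Q^I$ accordingly. These two sets are relatively open. Moreover,
\begin{equation}
\text{every compact subset of $Q^C$ (of $Q^I$) lies in $Q^C_\ep$ (in $Q^I_\ep$) for small $\ep$.}\label{incl}
\end{equation}
By Lemma \ref{null}, $\chi(t)=1_{Q^C(t)}$ almost everywhere, for every $t$.

\subsection{Induction equation and momentum equation}

By \eqref{incl} and Lemma \ref{null}, $\curl B=0$ a.e. outside $Q^C$. Also by \eqref{incl}, every $b\in Y(Q^C)$ belongs to $Y(Q^C_\ep)$ for small $\ep$. Using \eqref{qconv}, \eqref{dual} and \eqref{ustrong}, we pass to the limit in \eqref{e3} and obtain \eqref{w3}.

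If $\overline{I\times U}\subset Q^C$, then \eqref{e3}, \eqref{dual} and \eqref{incl} bound $\partial_tB_\ep$ in $L^{4/3}(I;H^{-1}(U))$. So $B_\ep\to B$ in $L^2(I\times U)$ by the Aubin--Lions lemma. Since $|\Sigma|=0$, the proof of \eqref{lor} gives
\[
\curl B_\ep\times B_\ep\rightharpoonup\curl B\times B\qquad\text{in }L^{5/4}(Q).
\]
For $\phi$ as in Definition \ref{def} we have $J_\ep\phi\to\phi$ in $L^6(Q)$. Hence \eqref{w2} follows from \eqref{e2}, \eqref{qconv} and \eqref{ustrong}.

\subsection{Energy inequality}

Let $D_\ep(\tau)$ be the dissipation integral on the left-hand side of \eqref{een}, and let $D(\tau)$ be the same integral for the limit functions. Weak convergence and \eqref{qconv} give
\[
D_\ep(\tau)=D(\tau)+\int_0^\tau\!\!\int_\Omega\Big(2\nu_\ep|\DD(u_\ep-u)|^2+\frac1{\sigma_\ep}|\curl(B_\ep-B)|^2\Big)+o(1).
\]
We average \eqref{een} over $(\tau,\tau+\eta)$. As $D_\ep$ is nondecreasing, its average is at least $D_\ep(\tau)$. We let $\ep\to0$, using the weak lower semicontinuity of the averaged energy, and then $\eta\to0$. At every Lebesgue point $\tau$ of $\mathcal E$ we obtain
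\begin{equation}
\limsup_{\ep\to0}\int_0^\tau\big(\|\nabla(u_\ep-u)\|_2^2+\|\nabla(B_\ep-B)\|_2^2\big)\,dt\le c\,\dd(\tau).\label{defect}
\end{equation}
In particular $\dd(\tau)\ge0$.

\subsection{Initial conditions}\label{initial}

We have to exclude that the approximate interfaces travel a positive distance in an arbitrarily short initial time. By \eqref{displ}, it suffices to show that
\begin{equation}
\lim_{\tau\to0}\limsup_{\ep\to0}\int_0^\tau y_\ep\,dt=0.\label{noconc}
\end{equation}
Suppose that this limit is positive, and let $2\delta>0$ be smaller than it. Along a subsequence there are times $t_\ep\to0$ with
\[
\delta\le\int_0^{t_\ep}y_\ep\,dt\le2\delta .
\]
Such times fill an interval. We may therefore choose $t_\ep$ to be a Lebesgue point of $u_\ep$ and $B_\ep$ at which \eqref{een} holds. By \eqref{displ} with a large $\Lambda$, no particle moves farther than $3c_1\delta$ during $[0,t_\ep]$ if $\ep$ is small.

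For small $r>0$, Lemma \ref{smoothing} provides a field $b_r\in H^1(\R^3)$ with $\|b_r-B_0\|_2\le cr$, whose curl is supported in $C_{0,r}:=\{x:\dist(x,\R^3\setminus C_0)\ge r\}$. Take $r=4c_1\delta$. Then $[0,t_\ep]\times C_{0,r}$ does not meet $\Sigma_\ep$ and hence lies in $Q^C_\ep$. We test \eqref{e3} with $b_r$ times cut-off functions in time. By \eqref{dual}, we get $\int_{\R^3}(B_\ep(t_\ep)-B_0)\cdot b_r\to0$. Consequently,
\[
\liminf_{\ep\to0}\|B_\ep(t_\ep)\|_2^2\ge2\int_{\R^3}B_0\cdot b_r-\|b_r\|_2^2=\|B_0\|_2^2-\|B_0-b_r\|_2^2\ge\|B_0\|_2^2-c\delta^2 .
\]
In the same way, \eqref{qconv} and \eqref{dual} give, for every $\phi\in\mathcal V$,
\[
\liminf_{\ep\to0}\int_\Omega(\rho_\ep|u_\ep|^2)(t_\ep)\ge\int_\Omega\rho_0\big(2u_0\cdot\phi-|\phi|^2\big).
\]
Letting $\phi\to u_0$, we find $\liminf\mathcal E_\ep(t_\ep)\ge\mathcal E_0-c\delta^2$. On the other hand, \eqref{een} gives $\limsup\mathcal E_\ep(t_\ep)\le\mathcal E_0-\delta/c$. The constants do not depend on $\delta$, so this is a contradiction for small $\delta$. This proves \eqref{noconc}.

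By \eqref{displ} and \eqref{noconc}, $\Sigma(0)=\Gamma_0$. The definition of $Q^C$ then gives $Q^C(0)=C_0$. Since $Q^C$ is relatively open, each $b_r$ can be used in \eqref{w3} on a short time interval. As $b_r\to B_0$ in $L^2$, we obtain $\int_{\R^3}B(\tau)\cdot B_0\to\|B_0\|_2^2$ for $\tau\to0$ outside a null set. Similarly, \eqref{w2} gives $\int_\Omega(\rho u)(\tau)\cdot u_0\to\int_\Omega\rho_0|u_0|^2$. Expanding the squares and using the energy inequality, we conclude that
\[
\int_\Omega\rho(\tau)|u(\tau)-u_0|^2+\|B(\tau)-B_0\|_2^2\to0 .
\]

\subsection{Motion of the interface}\label{motion}

Fix a time $\tau$ at which \eqref{defect} holds, and let $\theta_\delta$ be a standard mollifier in space. We first show that
\begin{equation}
\limsup_{\delta\to0}\limsup_{\ep\to0}\int_0^\tau\|w_\ep-\theta_\delta*w_\ep\|_\infty\,dt\le c\,\dd(\tau)^{1/2}.\label{tail}
\end{equation}
Given $\eta>0$, we find by truncation bounded functions $G_0$ and $F_0$ on $Q$ with
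\[
\|\nabla u-G_0\|_{L^2L^2}+\|\curl B\times B-F_0\|_{L^1L^{3/2,1}}\le\eta .
\]
We apply Proposition \ref{key} with $G=\nabla w_\ep-G_0$ and $F=\curl B_\ep\times B_\ep-F_0$. The contribution of $F_0$ is included in $f_0$. By \eqref{defect}, \eqref{prod} and Lemma \ref{smoothing},
\[
\limsup_{\ep\to0}\int_0^\tau\|\nabla u^\sharp_\ep\|_{3,1}\,dt\le c\,\dd(\tau)^{1/2}+c\eta+c(\eta)\Lambda^{-1/8}.
\]
Morrey's inequality, \eqref{flat} and Lemma \ref{onesided} give
\[
\|w_\ep-\theta_\delta*w_\ep\|_\infty\le c\delta^{1/2}\Lambda\|\nabla u_\ep\|_2+c\|\nabla u_\ep^\sharp\|_{3,1}.
\]
Letting $\ep\to0$, $\delta\to0$, $\Lambda\to\infty$ and $\eta\to0$, in this order, we obtain \eqref{tail}.

Now let $(t,x)\in\Sigma$ with $t<\tau$. There are $t_\ep\to t$ and $a_\ep\in\Gamma_0$ with $X_\ep(t_\ep,a_\ep)\to x$. By \eqref{displ}, the curves $\gamma_\ep:=X_\ep(\cdot,a_\ep)$ have uniformly bounded variation. By Helly's theorem, a subsequence satisfies $a_\ep\to a\in\Gamma_0$ and $\gamma_\ep\to\gamma$ pointwise, where $\gamma$ has bounded variation. For fixed $\delta$ and $s_\ep\to s\le t$, the convergence \eqref{ustrong} implies
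\[
\int_0^{s_\ep}(\theta_\delta*w_\ep)(r,\gamma_\ep(r))\,dr\to\int_0^s(\theta_\delta*u)(r,\gamma(r))\,dr .
\]
Moreover, $\theta_\delta*u\to u$ in $L^1(0,T;C(\overline\Omega))$. Since $\gamma_\ep$ is a trajectory of $w_\ep$, it follows from \eqref{tail} that
\[
\limsup_{\ep\to0}\Big|\gamma_\ep(s_\ep)-a-\int_0^su(r,\gamma(r))\,dr\Big|\le c\,\dd(\tau)^{1/2}.
\]
We take $s_\ep=s$ if $s<t$, and $s_\ep=t_\ep$ if $s=t$. After redefining $\gamma(t):=x$, which does not change the integrals, we arrive at \eqref{kin}.

\subsection{Proof of the main result}

Let $\delta_\Omega$ be given by Lemma \ref{stokes}. By Lemma \ref{null} and Section \ref{initial}, the sets $Q^C,Q^I,\Sigma$ satisfy \eqref{phase}, and $\chi=1_{Q^C}$. The functions $\chi,\rho,\nu,\sigma$ have the required continuity and satisfy \eqref{w1} by \eqref{qconv}. The constraint on $\curl B$ and the equations \eqref{w2} and \eqref{w3} were deduced from \eqref{incl}. So the limit is a weak solution. Assertion (i) follows from \eqref{defect} and Section \ref{initial}, assertion (ii) from \eqref{L31} and Lemma \ref{onesided}, and assertion (iii) from Section \ref{motion}. This proves Theorem \ref{main}. \hfill$\Box$

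\section{Appendix}\label{appendix}

We use the following real interpolation identities \cite[Theorem 5.3.1]{BL}:
\begin{equation}
(L^{3/2},L^{12/5})_{2/3,2}=L^2,\qquad(L^{6/5},L^2)_{1/2,1}=L^{3/2,1},\qquad(L^2,L^6)_{1/2,1}=L^{3,1}.\label{interp}
\end{equation}
The H\"older inequality in Lorentz spaces and the Sobolev inequality $\|v\|_{6,2}\le c\|\nabla v\|_2$ (see \cite{ON}) give
\begin{equation}
\|jv\|_{3/2,1}\le c\|j\|_2\|\nabla v\|_2\qquad\text{for }j\in L^2(\R^3),\ v\in H^1(\R^3).\label{prod}
\end{equation}

\begin{lemma}\label{smoothing}
(a) For small $\ep>0$ there are linear maps $J_\ep:H\to\mathcal V$ with the following properties. For fixed $\ep$, all $J_\ep\phi$ are supported in one compact subset of $\Omega$, and $\|J_\ep\phi\|_{C^m}\le c(\ep,m)\|\phi\|_2$. Uniformly in $\ep$,
\[
\|J_\ep\phi\|_2\le c\|\phi\|_2\quad(\phi\in H),\qquad\|\nabla J_\ep\phi\|_{\mathcal X}\le c\|\nabla\phi\|_{\mathcal X}\quad\big(\phi\in V,\ \mathcal X\in\{L^2,L^{3,1},L^6\}\big).
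\]
As $\ep\to0$, the maps $J_\ep$ converge strongly to the identity on $H$ and on $V$.

(b) For small $r>0$ there is $b_r\in H^1(\R^3)$ with $\|b_r-B_0\|_2\le cr\|B_0\|_{H^1}$ whose curl is supported in $\{x:\dist(x,\R^3\setminus C_0)\ge r\}$.
\end{lemma}

\begin{proof}
For every bounded open set $U$ with Lipschitz boundary there is $\xi\in C_c^\infty(\R^3;\R^3)$ such that the diffeomorphisms $\Psi_r:=\operatorname{id}+r\xi$ satisfy $\dist(\Psi_r(\overline U),\R^3\setminus U)\ge r$ for small $r$; see \cite[Section 2]{EG}. For (a) we take $U=\Omega$ and mollify the Piola transform:
\[
J_\ep\phi:=\theta_{\ep/2}*\Big(\frac{(\nabla\Psi_\ep)\phi}{\det\nabla\Psi_\ep}\circ\Psi_\ep^{-1}\Big).
\]
This field is divergence-free. The other assertions follow from the chain rule, the Poincar\'e inequality and the smooth convergence $\Psi_\ep\to\operatorname{id}$. For (b) we take $U=C_0$ and $b_r:=(\nabla\Psi_r^{-1})^T(B_0\circ\Psi_r^{-1})$. This is the pull-back of $B_0$ as a one-form, so its curl is supported in $\Psi_r(\overline{C_0})$. The estimate follows from $\|\Psi_r^{-1}-\operatorname{id}\|_{C^1}\le cr$.
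\end{proof}

\begin{lemma}\label{stokes}
There is $\delta_\Omega>0$ with the following property. Let $\nu$ be measurable with $\underline\nu\le\nu\le(1+\delta_\Omega)\underline\nu$, and let $f\in L^2(\Omega)$. Then the solution $\phi\in V$, $\pi\in L^2(\Omega)$ of $-\dv(2\nu\DD\phi)+\nabla\pi=f$ with $\int_\Omega\pi=0$ satisfies $\|\nabla\phi\|_6+\|\pi\|_6\le c(\Omega,\underline\nu)\|f\|_2$.
\end{lemma}

\begin{proof}
We may assume that $\underline\nu=1$. For a right-hand side in $W^{-1,6}(\Omega)$, the Stokes problem with viscosity one has a unique solution in $W^{1,6}_0\times L^6$ with pressure of mean zero, and the solution operator is bounded \cite[Theorem IV.6.1]{Galdi}. We have $L^2\subset W^{-1,6}$. Write the equation as $-\Delta\phi+\nabla\pi=f+\dv(2(\nu-1)\DD\phi)$. For small $\delta_\Omega$, the contraction principle gives a solution with the stated bound. It is the given solution by uniqueness in $V$.
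\end{proof}

The last lemma is due to Bru\'e, Colombo and De Lellis \cite{BCD} and rests on an observation of Stein \cite{Stein}. We include its short proof.

\begin{lemma}\label{onesided}
Let $v\in V$ with $\nabla v\in L^{3,1}$. Then $v$ is continuous on $\R^3$ and $\|v\|_\infty\le c\|\nabla v\|_{3,1}$. Moreover, there is $h:\R^3\to[0,\infty]$ with $\|h\|_{L^1(\Omega)}\le c\|\nabla v\|_{3,1}$ and
\[
|v(x)-v(x')|\le h(x)|x-x'|\qquad\text{for all }x\ne x'.
\]
\end{lemma}

\begin{proof}
Let $U$ be a ball and $v_U$ the mean of $v$ over $U$. Since $|\cdot|^{-2}\in L^{3/2,\infty}(\R^3)$,
\[
|v(x)-v_U|\le c\int_U\frac{|\nabla v(z)|}{|x-z|^2}\,dz\le c_2\|1_U\nabla v\|_{3,1}\qquad\text{for a.a. }x\in U.
\]
A large ball gives the bound for $\|v\|_\infty$. The same bound shows that the mollifications of $v$ converge uniformly, so $v$ is continuous. The pointwise inequality holds with
\[
h(x):=2c_2\sup_{r>0}r^{-1}\|1_{\{|\cdot-x|<r\}}\nabla v\|_{3,1}.
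\]
We use the norm $\|F\|_{3,1}=\int_0^\infty|\{|F|>s\}|^{1/3}\,ds$. For disjoint sets $U_i$, Minkowski's inequality gives $\sum_i\|1_{U_i}F\|_{3,1}^3\le\|F\|_{3,1}^3$. Each point of $\{h>s\}$ is the centre of a ball $U$ with $|U|\le cs^{-3}\|1_U\nabla v\|_{3,1}^3$. By Vitali's covering lemma, $|\{h>s\}|\le cs^{-3}\|\nabla v\|_{3,1}^3$. Since $\Omega$ is bounded, the estimate in $L^1(\Omega)$ follows.
\end{proof}

\end{document}
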